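\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,array}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Ex}[equation]{Example}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Mu}{\boldsymbol\mu}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\gP}{{\mathfrak P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
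\newcommand{\cO}{{\mathcal O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lr}[1]{\langle{#1}\rangle}

\begin{document}
\title[The least root discriminant]{The least root discriminant of a field with an everywhere good abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11G15, 11R29, 14L15}
\keywords{Everywhere good reduction, Fontaine fields, discriminant bounds, complex multiplication, filtered vector spaces}

\begin{abstract}
We prove, without GRH, that a number field of root discriminant less than $\sqrt{24}$ has no non-zero abelian variety with everywhere good reduction. The constant is best possible. The proof rests on a criterion that contains those of Brumer and Kramer, allows even discriminant and any number of primes over $2$, and needs no hypothesis on abelian towers.
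\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

Let $K$ be a number field of degree $n$, with ring of integers $\cO$, discriminant $\Delta_K$ and root discriminant $\delta_K=|\Delta_K|^{1/n}$. By an {\em abelian scheme} over $\cO$ we mean a non-zero one, that is, a non-zero abelian variety over $K$ with good reduction at all primes. There are none over $\Z$, by the theorem of Fontaine \cite{Fo} and Abrashkin \cite{Ab}. We use the terminology of Brumer and Kramer \cite{BK}.

\begin{Def}
The field $K$ is a {\em Fontaine field} if $\cO$ carries no abelian scheme. An abelian scheme $A$ is {\em prosaic} if $\Gal(K(A[2])/K)$ is a $2$-group.
\end{Def}

Schoof determined the cyclotomic Fontaine fields \cite{Sch2}, in part under GRH, and showed that the real quadratic fields of discriminant at most $21$ are Fontaine \cite{Sch3}; see also \cite{Ve}. Under GRH, Brumer and Kramer found $26847$ Fontaine fields, all of odd discriminant. Tchamitchian \cite{Tch} has further lists, which depend on conjectures about $L$-functions of abelian varieties. In the other direction, the curve
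$$
y^2+\sqrt6\,xy-y=x^3-(2+\sqrt6)x^2
$$
is everywhere good over $\Q(\sqrt6)$, by \cite{Sch1}. We show that no field of smaller root discriminant has an abelian scheme. No unproved hypothesis is used in this paper.

\begin{theo}\label{Small}
A number field $K$ with $\delta_K\le\sqrt{24}$ is a Fontaine field if and only if it does not contain $\sqrt6$. In particular, every field with $\delta_K<\sqrt{24}$ is a Fontaine field.
\end{theo}

This gives $71$ Fontaine fields. Seventeen of them have even discriminant and do not lie in the fields treated by Schoof; among these are $\Q(\sqrt{-5})$, $\Q(\sqrt{-6})$ and $\Q(\sqrt[3]2)$. Another is $\Q(\sqrt{-19})$, which fails the first step of the sieve in \cite{BK}.

The main theorems of \cite{BK}, numbered 6.4 and 6.5 there, exclude prosaic abelian schemes. They assume that $\Delta_K$ is odd, that the narrow class group is trivial, that at most three primes divide $2$, and that one of them splits in no quadratic extension of conductor dividing $4\infty$. In some cases they also assume that certain abelian $2$-towers are finite. We replace all of this by one condition.

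\begin{Not}
Let $S\subset K^\times/K^{\times2}$ be the finite group of classes with even valuation at every prime, and put $E=K(\sqrt S)$. If the class number is odd, then $S=\cO^\times/\cO^{\times2}$. For $\gp\mid2$, let $e_\gp$ be the ramification index of $\gp$ over $\Q$. For $K\subseteq L\subseteq E$, let $g_\gp(L)$ be the number of primes of $L$ over $\gp$, and let $e'_\gp(L)$ be the ramification index of $L(i)/K(i)$ over $\gp$.
\end{Not}

\begin{Def}
A field $L$ between $K$ and $E$ is {\em thin at} $\gp\mid2$ if $g_\gp(L)=1$ and at most one quadratic extension of $K$ in $L$ has conductor exponent less than $2e_\gp$ at $\gp$. When $e_\gp=1$, the second condition follows from the first.
\end{Def}

\medskip
\noindent{\bf Hypothesis B}:\hspace{8pt}
\fbox{\parbox{265pt}{There are a set $\Sigma$ of primes $\gp\mid2$ with $e_\gp=1$ and positive integers $w_\gp$ such that
$$d(L):=\sum_{\gp\in\Sigma}w_\gp\log_2\frac{e'_\gp(L)}{g_\gp(L)}\ \ge\ 0\quad\text{for all }K\subseteq L\subseteq E,$$
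and each $L$ with $d(L)=0$ is thin at some prime over $2$.}}
\medskip

The inequality says that, on average, the primes of $\Sigma$ ramify at least as much as they split. If $E$ is thin at some prime, Hypothesis {\bf B} holds with $\Sigma$ empty. This special case already includes every field allowed by the criteria of \cite{BK}.

A {\em CM type} of $K$ is the set $\Phi$ of all embeddings $K\to\C$ extending the members of a CM type of some CM subfield. Put $N_\Phi(\alpha)=\prod_{\sigma\in\Phi}\sigma(\alpha)$, and call $\Phi$ {\em admissible} if $N_\Phi(\cO^\times)=1$. There is no admissible type unless $K$ is totally complex and $4\mid n$.

\begin{theo}\label{Main}
Let $K$ be any number field satisfying Hypothesis {\bf B}.
\begin{enumerate}[{\rm i)}]
\item Every prosaic abelian scheme over $\cO$ has complex multiplication over $K$. If $K$ has no admissible CM type, there is no prosaic abelian scheme over $\cO$.
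\item If the field $\cF$ of Notation \ref{cF} is a $2$-extension of $K$, then $K$ is a Fontaine field if and only if it has no admissible CM type.
\end{enumerate}
\end{theo}

In the setting of \cite{BK} we obtain a necessary and sufficient condition.

\begin{cor}\label{Exact}
Suppose that $K$ has odd discriminant and class number one, and that $g_\gp(E)=1$ for some $\gp\mid2$. There is a prosaic abelian scheme over $\cO$ if and only if $K$ contains an imaginary quadratic field $k$ such that $2$ splits in $k$ and $N_{K/k}(\cO^\times)=1$. In that case, all prosaic abelian schemes are isogenous to powers of one elliptic curve, with complex multiplication by $k$.
\end{cor}

The proofs in \cite{BK,Sch2} reorder a composition series of $A[2^m]$. We study instead the ring $R$ generated by Galois on the Tate module. The module $R/2R$ comes from group schemes killed by $2$, and it controls $R$ by Nakayama's lemma. This use of Nakayama's lemma goes back to Faltings' proof of the Shafarevich conjecture \cite{Fa}. Each prime of $\Sigma$ gives a filtration of $R$, and we compare these filtrations by means of the tensor product theorem for multifiltered spaces.

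Discriminant bounds are collected in \S\ref{Ram} and algebraic tools in \S\ref{Alg}. The ring $R$ is introduced in \S\ref{Schemes}, and complex multiplication is treated in \S\ref{CM}. In \S\ref{Prosaic} we prove Theorem \ref{Main} and Corollary \ref{Exact}. Examples there show that the CM case occurs and that the weights reach fields for which no single prime suffices. Theorem \ref{Small} is proved in \S\ref{Fields}, by hand from published tables. We do not decide the existence of prosaic abelian schemes when Hypothesis {\bf B} fails, and we have not rerun the computer search of \cite{BK} with the new criterion.

\section{Consequences of the ramification bound}\label{Ram}

Group schemes are understood to be finite, flat and commutative. Ramification groups carry the upper numbering of \cite{Ser}.

\begin{Not}\label{cF}
Let $\cF$ be the largest Galois extension of $K$ that is unramified at odd primes and whose ramification groups over each $\gp\mid2$ are trivial at all indices $v>2e_\gp-1$.
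\end{Not}

By \cite[Th\'eor\`eme A]{Fo}, the points of any group scheme over $\cO$ killed by $2$ are defined over $\cF$. In particular, $K(A[2])\subseteq\cF$ for every abelian scheme $A$.

Recall the conductor exponent $c$ of $K_\gp(\sqrt u)/K_\gp$ for $\gp\mid2$, which is also the exponent of the discriminant. If $u$ has odd valuation, then $c=2e_\gp+1$. If $u$ is a unit, then $c$ is even, $c\le 2e_\gp$ and
\begin{equation}\label{Cond}
c=2e_\gp\iff u\text{ is not a square modulo }\gp^2.
\end{equation}
Thus $E$ is the compositum of the quadratic extensions of $K$ in $\cF$.

\begin{lem}\label{Disc}
Let $L$ be a finite extension of $K$ in $\cF$. For a prime $\gP\mid2$ of $L$, let $a_\gP$ be its ramification index over $K$ and $b_\gP$ the $2$-part of $a_\gP$. Suppose that $2-1/a_\gP-1/b_\gP\le x_\gp$ whenever $\gP\mid\gp$. Then
$$
\delta_L\le2^x\delta_K,\quad\text{where }\ x=\frac1n\sum_{\gp\mid2}[K_\gp:\Q_2]\,x_\gp.
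$$
In particular, $\delta_L<4\delta_K$.
\end{lem}

\begin{proof}
The orbits of the $v$-th ramification group on the $K_\gp$-embeddings of $L_\gP$ have a common size $s(v)$. The Artin conductor of this permutation representation is the discriminant of $L_\gP/K_\gp$, so the exponent of the latter is
$$
[L_\gP:K_\gp]\int_{-1}^\infty\bigl(1-1/s(v)\bigr)\,dv.
$$
Drop the subscripts. We have $s(v)=a$ for $-1<v\le0$, $s(v)\le b$ for $v>0$, and $s(v)=1$ for $v>2e-1$. Since $b\le a$, the integral is at most
$$
(1-1/a)+(2e-1)(1-1/b)\le e\,(2-1/a-1/b).
$$
Sum over $\gP$ and take the norm to $\Q$.
\end{proof}

We use the unconditional Odlyzko--Poitou bounds \cite{Po}, as tabulated in \cite{Di} and rounded down. A number field of degree at least $N$, of any signature, has root discriminant greater than $\beta(N)$:
\begin{equation}\label{Odl}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|}\hline
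N&7&12&14&18&24&36&60&144&216&380\\ \hline
\beta(N)&5.0&7.4&8.1&9.2&10.6&12.5&14.3&17.4&18.4&19.6\\ \hline
\end{array}
\end{equation}

\section{Some algebra}\label{Alg}

Fix a finite set $\Sigma$ and positive integers $w_\gp$ for $\gp\in\Sigma$.

\begin{Def}
A {\em filtered space} is a finite $\F_2$-vector space $M$ with, for each $\gp\in\Sigma$, a decreasing filtration $(F^j_\gp M)_{j\in\Z}$ running from $M$ to $0$. Its {\em degree} is
$$
\deg M=\sum_{\gp\in\Sigma}w_\gp\sum_j j\,\dim\bigl(F^j_\gp M/F^{j+1}_\gp M\bigr).
$$
Subquotients, duals and tensor products carry the usual filtrations. We call $M$ {\em non-negative} if all its quotients have degree at least $0$.
\end{Def}

The degree is additive in short exact sequences, and it does not decrease when the subspaces $F_\gp^j$ are enlarged. Write $\mu_{\max}(M)$ for the maximum of $\deg M'/\dim M'$ over the non-zero subspaces $M'$. The following theorem originates with Faltings and W\"ustholz \cite{FW}. The reference given proves it in every characteristic; the weights are obtained by repeating filtrations.

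\begin{theo}{\rm\cite[Thm.\ 0.7]{An}.}\label{Tensor}
For non-zero filtered spaces $M$ and $M'$,
$$\mu_{\max}(M\otimes M')=\mu_{\max}(M)+\mu_{\max}(M').$$
\end{theo}

On passing to duals, we see that a tensor product of non-negative spaces is non-negative.

\begin{prop}\label{DegBd}
Let $\Lambda$ be a finite $\F_2$-algebra with a nilpotent ideal $J$ such that $\Lambda/J=\F_2$. Suppose that $\Lambda$ is a filtered space, with $1\in F^0_\gp\Lambda$ and $F^j_\gp\Lambda\cdot F^k_\gp\Lambda\subseteq F_\gp^{j+k}\Lambda$. If $X$ is non-negative and $X\to J/J^2$ is a linear bijection taking each $F^j_\gp$ into $F^j_\gp$, then $\deg X\le\deg\Lambda$.
\end{prop}

\begin{proof}
For $k\ge1$, multiplication gives a surjection $X^{\otimes k}\to J^k/J^{k+1}$ taking each $F^j_\gp$ into $F^j_\gp$. The degree of $J^k/J^{k+1}$ is therefore at least that of a quotient of $X^{\otimes k}$. It is at least $\deg X$ for $k=1$, and at least $0$ for all $k$ by Theorem \ref{Tensor}. Also $\deg(\Lambda/J)\ge0$, since $1\in F^0_\gp\Lambda$. Add these inequalities.
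\end{proof}

The next lemma plays the role of \cite[Prop.\ 3.1]{BK}.

\begin{lem}\label{Group}
A finite solvable group that is not a $2$-group has a quotient $W\rtimes P$, where $W\ne1$ is an elementary abelian $\ell$-group with $\ell$ odd, and $P$ is a $2$-group acting faithfully and irreducibly on $W$. Put $m=|P|$.
\begin{enumerate}[{\rm i)}]
\item We have $|W|=\ell$ if $m\le2$, $|W|\ge5$ if $m=4$, and $|W|\ge9$ if $m\ge8$.
\item If $m\le4$, a subgroup of $W\rtimes P$ with normal Sylow $2$-subgroup is a $2$-group or has odd order.
\end{enumerate}
\end{lem}

\begin{proof}
Take a quotient of least order that is not a $2$-group, a minimal normal subgroup $W$ of it, and a Sylow $2$-subgroup $P$. By minimality the quotient by $W$ is a $2$-group, so $\ell$ is odd and $P$ is a complement. The centralizer of $W$ in $P$ is normal, hence trivial. Item (i) follows from the orders of the automorphism groups of $\Z/3\Z$, $\Z/5\Z$ and $\Z/7\Z$. If $m\le4$, then $P$ is abelian, so by irreducibility no element $\ne1$ of $P$ commutes with an element $\ne1$ of $W$. A subgroup as in (ii) is the direct product of its Sylow $2$-subgroup and its intersection with $W$, so one factor is trivial.
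\end{proof}

\section{Group schemes and the Galois ring}\label{Schemes}

\begin{lem}\label{Torsor}
Let $\gp\mid2$. Let $\cG$ be a group scheme of order $4$ over $\cO_\gp$, killed by $2$, whose field of points is quadratic over $K_\gp$. Let $\cH$ be the closure in $\cG$ of $\cG(K_\gp)$. The conductor exponent of $K_\gp(\cG)/K_\gp$ is at most $2e_\gp$, and it is smaller unless $\cH\simeq\Mu_2$.
\end{lem}

\begin{proof}
The group scheme $\cH$ has order $2$. By \cite{TO}, its algebra is $\cO_\gp[x]/(x^2-ax)$ with $a\mid2$, and $\cH\simeq\Mu_2$ when $2/a$ is a unit. The non-zero point of $\cG/\cH$ extends to a section over $\cO_\gp$, whose inverse image is an $\cH$-torsor $\Spec B$. This torsor becomes isomorphic to $\cH$ after the faithfully flat base change to $B$. Hence $B$ has discriminant $(a^2)$. Since $B$ is an order in $K_\gp(\cG)$, the discriminant of that field divides $a^2$.
\end{proof}

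\begin{Not}\label{VNot}
Let $G$ be the absolute Galois group of $K$ and $\chi\colon G\to\Z_2^\times$ the cyclotomic character. Choose decomposition and inertia groups $\cD_\gp\supset\cI_\gp$ for each $\gp\mid2$. Let $A$ be an abelian scheme over $\cO$. Let $V$ be an irreducible $\Q_2[G]$-submodule of $V_2(A)=T_2(A)\otimes\Q_2$ on which $G$ {\em acts through a pro-$2$ group}. Put
$$
V_\gp=\{v\in V:\ \sigma v=\chi(\sigma)v\text{ for all }\sigma\in\cI_\gp\},
$$
a subspace stable under $\cD_\gp$. Finally, let $R$ be the $\Z_2$-span of the image of $G$ in $\End(V)$.
\end{Not}

The module $V_2(A)$ is semisimple \cite{Fa}. So a $G$-stable lattice $T$ in a direct sum of copies of $V$ is a direct summand of the Tate module of an abelian scheme isogenous to a power of $A$. Over $\cO_\gp$, a Galois-stable direct summand of the Tate module of a $2$-divisible group is again such a Tate module \cite[Prop.\ 12]{Ta}. Thus $T$ is the Tate module of a $2$-divisible group $\cB_T$ over $\cO_\gp$. This applies to $T=R$ with $G$ acting by left multiplication, since $\End(V)$ is then a sum of copies of $V$.

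\begin{lem}\label{Ord}
If $e_\gp=1$, then $\cI_\gp$ acts trivially on $V/V_\gp$.
\end{lem}

\begin{proof}
Let $T\subset V$ be a stable lattice and $\cB^0$ the connected part of $\cB_T$. Galois acts through a pro-$2$ group, so $\cB^0[2]$ is filtered by connected group schemes of order $2$. As $e_\gp=1$, these are all isomorphic to $\Mu_2$. Hence $\cB^0$ is multiplicative, and its Tate module lies in $V_\gp$. The quotient $\cB_T/\cB^0$ is \'etale.
\end{proof}

The ring $R/2R$ is a non-zero quotient of the group algebra over $\F_2$ of a finite $2$-group. So the elements $g-1$ span a nilpotent ideal $J$ with quotient $\F_2$, and $g\mapsto g-1$ is a surjective homomorphism $G\to J/J^2$. Let $L_V$ be the fixed field of its kernel, so that $\Gal(L_V/K)\simeq J/J^2$.

\begin{prop}\label{LV}
The field $L_V$ has the following properties.
\begin{enumerate}[{\rm i)}]
\item A subset of $G$ that generates $\Gal(L_V/K)$ generates $R$ as a $\Z_2$-algebra.
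\item $L_V$ is contained in $E$.
\item If $V_\gp=0$, each quadratic extension of $K$ in $L_V$ has conductor exponent less than $2e_\gp$ at $\gp$.
\end{enumerate}
\end{prop}

\begin{proof}
Elements spanning $J/J^2$ generate the algebra $R/2R$, because $J$ is nilpotent. Nakayama's lemma then gives (i).

A quadratic extension $M$ of $K$ in $L_V$ corresponds to a subgroup $J'$ of index $2$ in $J$ containing $J^2$. This is an ideal. The quotient of $R/2R$ by $J'$ is a $G$-module of order $4$ with field of points $M$. It is unramified at odd primes, and at $\gp\mid2$ it is the module of points of a quotient of $\cB_R[2]$. By Lemma \ref{Torsor}, the conductor exponent of $M$ at $\gp$ is at most $2e_\gp$, which proves (ii).

If $V_\gp=0$, then $\cB_R$ has no multiplicative part. So $\cB_R[2]$ has connected dual and no subquotient isomorphic to $\Mu_2$. Now Lemma \ref{Torsor} gives (iii).
\end{proof}

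\begin{cor}\label{Thin}
If $L_V$ is thin at some $\gp\mid2$, then $R$ is commutative.
\end{cor}

\begin{proof}
Since $g_\gp(L_V)=1$, the group $\cD_\gp$ generates $R$, by Proposition \ref{LV}(i). Hence $V_\gp$ is stable under $G$, and so it is $V$ or $0$. If $V_\gp=V$, then $\cD_\gp$ acts on $V$ by a twist of an unramified representation, so its image is abelian. If $V_\gp=0$, then thinness and Proposition \ref{LV}(iii) give $[L_V:K]\le2$, so $R$ is generated by one element.
\end{proof}

\section{Some complex multiplication}\label{CM}

We say that $A$ has {\em complex multiplication over $K$} if, for each $K$-simple factor $A'$, the algebra $\End_K(A')\otimes\Q$ contains a CM field of degree $2\dim A'$. We need the following form of the theory of Shimura and Taniyama; see \cite{ST} and \cite[\S2.5]{CCO}.

To such an $A'$ is attached an algebraic Hecke character $\psi$ of $K$ and a CM type $\Phi$ of $K$, with $\psi(\alpha\cO)=N_\Phi(\alpha)$ when $\alpha\equiv1$ modulo the conductor of $\psi$. The bad primes of $A'$ are the divisors of that conductor. The Frobenius eigenvalues at a good prime $\gq$ are the conjugates of $\psi(\gq)$. Conversely, by a theorem of Casselman, each such $\psi$ comes from an abelian variety over $K$ with complex multiplication by the field of values of $\psi$. Schoof used varieties of this kind to produce abelian schemes over cyclotomic fields in \cite{Sch2}.

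\begin{prop}\label{CMProp}
If $G$ acts on $V_2(A)$ through an abelian group, then $A$ has complex multiplication over $K$. There is an abelian scheme over $\cO$ with complex multiplication over $K$ if and only if $K$ has an admissible CM type.
\end{prop}

\begin{proof}
We may take $A$ to be $K$-simple. By \cite{Fa}, $\End_K(A)\otimes\Q_2$ is the commutant of a commutative semisimple algebra acting on $V_2(A)$. Its reduced degree is therefore $2\dim A$. So the division algebra $\End_K(A)\otimes\Q$ contains a field of that degree, which can be chosen to be a CM field \cite[\S1.3]{CCO}.

A character $\psi$ of conductor $1$ has $N_\Phi(u)=\psi(\cO)=1$ for all units $u$. If $\Phi$ is admissible, then $\alpha\cO\mapsto N_\Phi(\alpha)$ is well defined on principal ideals. It extends to a character of conductor $1$, since $\C^\times$ is divisible.
\end{proof}

\begin{lem}\label{Adm}
Let $\Phi$ be an admissible CM type of $K$.
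\begin{enumerate}[{\rm i)}]
\item We have $4\mid n$. If $K$ contains a real quadratic field with a unit of norm $-1$, then $8\mid n$.
\item Suppose that $n=4$ and that $K$ has class number one. Then $\Phi$ comes from an imaginary quadratic subfield $k$ of class number one with $|\Delta_k|\ge7$, and exactly two primes ramify in $K/k$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Phi$ contains one embedding from each conjugate pair. So $N_\Phi(-1)=(-1)^{n/2}$, and $N_\Phi(\epsilon)=(-1)^{n/4}$ for a real quadratic unit $\epsilon$ of norm $-1$. This proves (i).

In (ii), suppose that $\Phi$ does not come from a quadratic subfield. Then $K$ is a CM field and is not biquadratic. The narrow Hilbert class field of its real subfield $K^+$ lies in $K$, and differs from $K$ by genus theory. So $K^+$ has narrow class number one and a unit of norm $-1$, contrary to (i).

Hence $N_\Phi=N_{K/k}$ for an imaginary quadratic field $k$. The roots of unity in $k$ have square $1$, so $|\Delta_k|\ge7$. Let $C=\Gal(K/k)$. Then $\widehat H^0(C,\cO^\times)=\{\pm1\}$, and the Herbrand quotient of $\cO^\times$ is $1/2$, so $H^1(C,\cO^\times)$ has order $4$. This group is the quotient of the $C$-invariant principal ideals of $K$ by the principal ideals of $k$. All ideals of $K$ are principal, so $2^th_k=4$, where $t$ is the number of ramified primes. The Hilbert class field of $k$ lies in $K$, so $h_k>1$ would force $h_k=2$ and $t=0$. Therefore $h_k=1$ and $t=2$.
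\end{proof}

\section{Prosaic abelian schemes}\label{Prosaic}

The next theorem does not require $A$ to be prosaic.

\begin{theo}\label{Abelian}
If $K$ satisfies Hypothesis {\bf B} and $V$ is as in Notation \ref{VNot}, then $G$ acts on $V$ through an abelian group.
\end{theo}

\begin{proof}
For $\gp\in\Sigma$, filter $R$ by $F_\gp^{-1}R=R$, $F^2_\gp R=0$ and
$$
F^0_\gp R=\{x\in R: xV_\gp\subseteq V_\gp\},\qquad
F^1_\gp R=\{x\in R: xV\subseteq V_\gp,\ xV_\gp=0\}.
$$
These are $\Z_2$-direct summands of $R$, and $F^j_\gp R\cdot F^k_\gp R\subseteq F^{j+k}_\gp R$. Give $R/2R$ the image filtrations.

Since $V$ is irreducible, $R\otimes\Q_2$ is a simple algebra. The radical of the form $\operatorname{tr}_V(xy)$ on it is a two-sided ideal not containing $1$, so the form is non-degenerate. Elements of $F^1_\gp R$ have square zero, so $F^1_\gp R$ is orthogonal to $F_\gp^0R$. It follows that
\begin{equation}\label{Neg}
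\deg(R/2R)=\sum_{\gp\in\Sigma}w_\gp\bigl(\operatorname{rank}F^1_\gp R+\operatorname{rank}F^0_\gp R-\operatorname{rank}R\bigr)\le0.
\end{equation}

For $K\subseteq L\subseteq E$, filter $\Gal(L/K)$ as follows. Let $F^{-1}_\gp$ be the whole group, $F^0_\gp$ the image of $\cD_\gp$, $F^1_\gp$ the image of $\cI_\gp\cap\ker\chi$, and $F^2_\gp=0$. The index of $F^0_\gp$ is $g_\gp(L)$. To find the order of $F^1_\gp$, let $M$ be the maximal unramified extension of $K_\gp$. The field $LM\cap M(\Mu_{2^\infty})$ is an elementary $2$-extension of $M$, so it lies in $M(i,\sqrt2)$. It contains neither $\sqrt2$ nor $\sqrt{-2}$, because $e_\gp=1$ and classes in $S$ have even valuation. So it equals $LM\cap M(i)$, and $|F^1_\gp|=e'_\gp(L)$. Therefore
$$\deg\Gal(L/K)=d(L).$$

These filtrations are compatible with quotients. By Proposition \ref{LV}(ii) and Hypothesis {\bf B}, the space $X=\Gal(L_V/K)$ is non-negative. If $g\in\cD_\gp$, then $g-1\in F^0_\gp R$. If $g\in\cI_\gp\cap\ker\chi$, then $g-1\in F^1_\gp R$ by Lemma \ref{Ord}. So Proposition \ref{DegBd} applies to $X\to J/J^2$, and with \eqref{Neg} it gives $d(L_V)\le0$. By Hypothesis {\bf B} again, $L_V$ is thin at some prime. Now use Corollary \ref{Thin}.
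\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $A$ is prosaic, then $G$ acts on $T_2(A)$ through a pro-$2$ group. Apply Theorem \ref{Abelian} to each irreducible summand of $V_2(A)$, and then Proposition \ref{CMProp}, to obtain (i). Under the assumption of (ii), every abelian scheme is prosaic, so (ii) follows from (i) and Proposition \ref{CMProp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Exact}]
Given $k$ as in the statement, the character $\alpha\cO\mapsto N_{K/k}(\alpha)$ has conductor $1$ and values in $k$. It belongs to an everywhere good elliptic curve. Since $2$ splits in $k$, the Frobenius polynomials at odd primes are congruent to $(x-1)^2$ modulo $2$, so the curve is prosaic.

Conversely, let $A$ be prosaic and $K$-simple. The field $E$ is thin at $\gp$, so by Theorem \ref{Main}, $A$ belongs to a character $\alpha\cO\mapsto N_\Phi(\alpha)$. Let $\lambda$ be any prime of $\overline\Q$ over $2$. Frobenius elements are unipotent on $A[2]$, so $N_\Phi(\alpha)\equiv1\pmod\lambda$ for all $\alpha$ prime to $2$.

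Let $\gq\mid2$ have degree $f$. The $f$ embeddings of $K$ that pull $\lambda$ back to $\gq$ form one orbit under the decomposition group of $\lambda$, and their reductions differ by the powers of Frobenius. Take $\alpha$ to generate $(\cO/\gq)^\times$ and to be $1$ modulo the other primes over $2$. The congruence says that $2^f-1$ divides a subsum of $1+2+\dots+2^{f-1}$, indexed by the members of $\Phi$ in this orbit. So $\Phi$ contains all or none of the orbit. Thus $\Phi$ is stable under all decomposition groups over $2$. It is therefore a union of fibres of restriction to $K_0$, the largest subfield of $K$ in which $2$ splits completely. In particular, $K_0$ is totally complex.

If $K_0$ is quadratic, take $k=K_0$. Otherwise $[K_\gp:\Q_2]\le n/4$. Since $g_\gp(E)=1$, the group $S$ injects into $\cO_\gp^\times/\cO_\gp^{\times2}$, and so $n/2\le n/4+1$. Hence $K=K_0$ is quartic. By Lemma \ref{Adm}(ii), $\Phi$ comes from an imaginary quadratic field $k$ of class number one. As $2$ splits in $k$, there is an integer of norm $2$ in $k$, and $k=\Q(\sqrt{-7})$. In both cases $k$ has the required properties and does not depend on $A$. By the isogeny theorem \cite{Fa}, $A$ is isogenous to the curve found above.
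\end{proof}

\begin{Rem}
Corollary \ref{Exact} implies Theorems 6.4 and 6.5 of \cite{BK}. Indeed, suppose that $k$ exists and let $\gl$ be either of its primes over $2$. The $\gl$-adic character of the elliptic curve agrees with $\chi$ on inertia over $\gl$ and is unramified elsewhere. Modulo $4$, it cuts out a quadratic extension in $E$ ramified only over $\gl$. So no prime ramifies in all quadratic extensions of $K$ in $E$, which rules out case (i) of those theorems. The character has infinite order, so their tower hypothesis fails at a prime of $K$ that is alone over $\gl$. This applies to both primes over $2$ if there are two, and to at least one if there are three. That rules out case (ii).
\end{Rem}

\begin{Ex}[Four primes over $2$]
Let $K=\Q(\sqrt{17},\sqrt{-q})$, where $q\equiv7\pmod8$ is any of the infinitely many such primes inert in $\Q(\sqrt{17})$. Then $2$ splits completely in $K$. The class number is odd, since $\Q(\sqrt{17})$ has narrow class number one and just one of its finite primes ramifies in $K$. The units $-1$ and $4+\sqrt{17}$ are independent in $\Q_2^\times/\Q_2^{\times2}$, so $E$ is thin at each prime over $2$. By Lemma \ref{Adm}(i), $K$ has no prosaic abelian scheme.
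\end{Ex}

\begin{Ex}[The CM case occurs]
Let $k=\Q(\sqrt{-7})$ and $K=k(\theta)$, where $\theta^2-\theta=(3+\sqrt{-7})/2$. The relative discriminant $7+2\sqrt{-7}$ has norm $77$. Locally over $7$, the unit $-1$ is not a norm. Hence $N_{K/k}(\cO^\times)=1$, and the class number is odd by the ambiguous class number formula. The Minkowski bound is less than $10$. The primes of norm $2$ have squares $(\theta)$ and $(1-\theta)$, the prime of norm $4$ comes from $k$, the prime of norm $7$ has square $(\sqrt{-7})$, and there are no others below the bound. So the class number is one. The group $S=\lr{-1,\sqrt{-7}}$ injects into $\Q_2^\times/\Q_2^{\times2}$ at a prime of norm $2$. By Corollary \ref{Exact}, $K$ has a prosaic elliptic curve. Thus the tower hypothesis in \cite{BK} cannot simply be deleted.
\end{Ex}

\begin{Ex}[The use of weights]
Let $\zeta$ be a primitive fifth root of unity, $\phi=-\zeta^2-\zeta^3$ and $t=\zeta+3\zeta^2$. Let $K=\Q(\zeta,\theta)$, where $\theta$ is a root of Shanks' cubic
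$$f=x^3-tx^2-(t+3)x-1.$$
Both $\theta$ and $\theta+1$ are units. The discriminant of $f$ is the square of $t^2+3t+9=(\theta^2+\theta+1)^3/(\theta^2+\theta)^2$, which has norm $811$ in $\Q(\zeta)$. As $811$ is not a cube, $K/\Q(\zeta)$ is cyclic of degree $3$, with generator $\tau\colon\theta\mapsto-1/(1+\theta)$. We have $\delta_K\le125^{1/4}811^{1/6}<10.3$, so the class number is one by \eqref{Odl}. There are three primes over $2$, each of degree $4$. At one of them, say $\gp$,
$$\theta\equiv5\zeta-2\zeta^2+2\zeta^3-2\zeta^4\pmod 8.$$
Since $|S|=2^6$ exceeds $|\cO_\gp^\times/\cO_\gp^{\times 2}|=2^5$, the field $E$ is thin at no prime. We show that Hypothesis {\bf B} nevertheless holds, with weight $1$ at all three primes.

Let $\bar S=S/\lr{-1}$. Let $U\supseteq U'$ consist of the classes whose square roots are respectively unramified and split over $K(i)$ at $\gp$. Write a local unit as a root of unity of odd order times $1+2a$. Then $U$ is the kernel of the resulting map $a\colon\bar S\to\F_{16}/\F_2$. Since $f(\zeta^2)=\zeta^3(\zeta+\zeta^4)^2$, the element $\theta-\zeta^2$ is a unit whose norm to $\Q(\zeta)$ is trivial in $\bar S$. So is
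$$\eta=\theta+1+\zeta^3=-\zeta^3(1+\theta)\,\tau(\theta-\zeta^2).$$
The congruence for $\theta$ gives
$$
\begin{array}{|c||c|c|c|c|c|}\hline
u&\phi&\theta&\theta+1&\theta-\zeta^2&\eta\\ \hline
a(u)&\zeta^2+\zeta^3&\zeta^4&\zeta^2+\zeta^3&\zeta^3&0\\ \hline
\end{array}
$$
These five units define a $\tau$-equivariant map $\F_2\oplus\F_4^2\to\bar S$, with $\phi$ spanning the first summand. The kernel of its composite with $a$ is $\lr{\phi(\theta+1),\eta}$, which contains no non-zero $\tau$-stable subspace. So the map is an isomorphism and $U=\lr{\phi(\theta+1),\eta}$. Moreover $\eta\equiv3-\zeta-3\zeta^3\pmod8$ has local norm $\equiv541\equiv5\pmod 8$. Hence $\eta\notin U'$, so $\dim U'\le1$ and $U'\cap\F_4^2=0$.

For a subspace $Y$ of $\bar S$, put $d(Y)=d(K(i,\sqrt Y))$. This is the sum of
$$\dim Y-\dim(Y\cap U)-\dim(Y\cap U')$$
and the two similar terms for the conjugates of $\gp$. Thus $d$ is submodular, and the largest subspace at which it is minimal is $\tau$-stable. Let $Y\ne0$ be $\tau$-stable, so that the three terms are equal. If $\dim Y=1$, then $Y=\lr\phi$ and the term is $1$. If $\dim Y=2$, then $Y\subset\F_4^2$ and the term is at least $2-1-0$. If $\dim Y=3$, then $U\not\subseteq Y$, because $U$ generates the $\tau$-module $\bar S$, and the term is at least $3-1-1$. Otherwise it is at least $4-2-1$. So $d(Y)>0$ for every $Y\ne0$, stable or not.

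Since $d(L)\ge d(L(i))$, we conclude that $d(L)>0$ unless $L$ is $K$ or $K(i)$. Those two fields are thin and have $d=0$. By Theorem \ref{Main} and Lemma \ref{Adm}(i), $K$ has no prosaic abelian scheme.
\end{Ex}

\begin{Rem}
Some hypothesis is needed in Theorem \ref{Main}, even for odd discriminant and narrow class number one. With $\epsilon=32+5\sqrt{41}$, the well-known curve $y^2+xy=x^3-\epsilon x$ over $\Q(\sqrt{41})$ has unit discriminant $\epsilon^4$ and a rational point of order $2$.
\end{Rem}

\section{Which small fields are Fontaine?}\label{Fields}

By \eqref{Odl}, a field with $\delta_K\le\sqrt{24}$ has degree at most $6$. The fields of these degrees have been completely enumerated well beyond this bound; see the tables in \cite{PZ} and \cite{JR}. There are $55$ with $n\ge3$ and $\delta_K\le\sqrt{24}$. One is $\Q(\sqrt{-2},\sqrt{-3})$, which contains $\sqrt6$. The others are in Tables \ref{T1}--\ref{T3}.

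In the tables, $\omega$ is a primitive cube root of unity. A polynomial in $x$ stands for the field generated by its coefficients and a root $\theta$. In each such case $\theta$ generates $\cO$ over the integers of the coefficient field, so the factorization of $2$ can be read from the polynomial.

\begin{table}[ht]
\caption{Fields in which $2$ is inert (here $z=x-x^2$)}\label{T1}
\small
$\begin{array}{|r|l||r|l|}\hline
\Delta_K&\text{field}&\Delta_K&\text{field}\\ \hline
-23&x^3-x-1&-491&x^4-x^3-x^2+3x-1\\
-31&x^3+x-1&-507&x^4-x^3-x^2-x+1\\
-87&x^3-x^2+2x+1&-563&x^4-x^3+x^2-x-1\\
49&x^3-x^2-2x+1&1609&x^5-x^3-x^2+x+1\\
81&x^3-3x-1&1649&x^5-x^4+x^2-x+1\\
117&x^4-x^3-x^2+x+1&1777&x^5-x^4+x^3-2x^2+x-1\\
125&x^4+x^3+x^2+x+1&2209&x^5-2x^4+2x^3-x^2+1\\
189&x^4-x^3+2x+1&2297&x^5+x^3-x^2+x-1\\
229&x^4-x+1&2617&x^5+x^3-2x^2-1\\
333&x^4-x^3-2x^2+3&2665&x^5+x^3-2x-1\\
549&x^4-2x^3-2x^2+3x+3&-9747&x^3-2\omega x^2-(3+2\omega)x-1\\
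-275&x^4-x^3+2x-1&-10051&z^3+3z^2+2z-1\\
-283&x^4-x-1&-10571&z^3-3z^2+4z-1\\
-331&x^4-x^3+x^2+x-1&-11691&x^3+x^2+x-\omega\\
-475&x^4-x^3-2x^2-2x-1&&\\ \hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Fields with one prime over $2$, which is ramified}\label{T2}
\small
$\begin{array}{|r|l||r|l|}\hline
\Delta_K&\text{field}&\Delta_K&\text{field}\\ \hline
-44&x^3-x^2+x+1&400&x^4+3x^2+1\\
-76&x^3-2x-2&432&x^4-3x^2+3\\
-108&x^3-2&512&x^4-2x^2+2\\
144&x^4-x^2+1&576&\Q(\sqrt2,\sqrt{-3})\\
256&x^4+1&-400&x^4-x^2-1\\
272&x^4+x^2-2x+1&-448&x^4-2x^3+x^2-2x+1\\
320&x^4-2x^3+2&-10816&x^3+(1-2i)x^2-(2+2i)x-1\\ \hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Fields with two primes over $2$}\label{T3}
\small
$\begin{array}{|r|l|l|l|}\hline
\Delta_K&\text{field}&\text{unit }u&\text{unramified prime }\gp\\ \hline
-59&x^3+2x-1&\theta&\text{degree }1,\ \theta\equiv3\ (8)\\
-83&x^3-x^2+x-2&\theta-1&\text{degree }1,\ \theta\equiv6\ (8)\\
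-104&x^3-x-2&\theta^2+\theta+1&\text{degree }1,\ \theta\equiv6\ (8)\\
-116&x^3-x^2-2&\theta^2+\theta+1&\text{degree }1,\ \theta\equiv3\ (8)\\
257&x^4+x^2-x+1&\theta&\text{degree }1,\ \theta\equiv3\ (8)\\ \hline
-107&x^3-x^2+3x-2&\theta-1&\text{degree }2\\
225&\Q(\sqrt{-3},\sqrt5)&(1+\sqrt5)/2&\text{degree }2\\
392&x^2-\frac12(1+\sqrt{-7})x-1&\theta&\text{degree }2\\
441&\Q(\sqrt{-3},\sqrt{-7})&(\sqrt{-3}+\sqrt{-7})/2&\text{degree }2\\
513&x^2-(3+\omega)x+\omega&\theta&\text{degree }2,\ \theta\equiv1+2\omega\ (4)\\ \hline
-12167&\Q(\sqrt{-23},\theta),\ \theta^3=\theta+1&&\text{degree }3\\ \hline
\end{array}$
\end{table}

Call $K$ {\em listed} if it is $\Q(\sqrt{17})$, or if it occurs in the tables and has trivial narrow class group. By \eqref{Odl}, the last condition is automatic for $n\ge4$.

\begin{prop}\label{ListThin}
If $K$ is listed, then $E$ is thin at some prime over $2$, and $K$ has no admissible CM type.
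\end{prop}

\begin{proof}
We have $S=\cO^\times/\cO^{\times2}$. If $\gp$ is the only prime over $2$, its decomposition field in $E$ is unramified at all finite primes, so $g_\gp(E)=1$. This settles Table \ref{T1}. For Table \ref{T2}, by \eqref{Cond}, it remains to see that at most one non-trivial class of $S$ is a square modulo $\gp^2$.

\smallskip
$\bullet$ In the first eleven fields of Table \ref{T2}, $|S|=4$ and the ring $\cO$ is generated by units. Indeed, one of $\theta,\theta\pm1$ is a unit, or $\cO=\Z[\omega,1+\sqrt2]$. The squares form a proper subring of $\cO/\gp^2$, so some unit is not a square modulo $\gp^2$.

$\bullet$ For $\Delta_K=-400$ and $-448$, we have $|S|=8$ and $\cO/\gp^2=\F_2[x]/(x^2+x+1)^2$. The derivation $d/dx$ of this ring kills squares. It kills none of the units $\theta$, $\theta-1$, $\theta(\theta-1)$, so the classes in question have index at least $4$.

$\bullet$ For $\Delta_K=-10816$ and $-12167$, a quadratic extension in $E$ with conductor exponent less than $2e_\gp$ at $\gp$ has relative discriminant of norm at most $2^6$. It has degree $12$ and root discriminant at most $\sqrt2\,\delta_K<7$. By \eqref{Odl} there is none, so $E$ is thin at $\gp$.

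$\bullet$ For the rest of Table \ref{T3} and for $\Q(\sqrt{17})$, we have $|S|=4$. Since $-1$ is not a square in $K_\gp$, it suffices to show that $\pm u$ are not squares in $K_\gp$. When $\gp$ has degree $1$, we have $u\equiv\pm3\pmod8$; for $\Q(\sqrt{17})$ take $u=4+\sqrt{17}$. When $\gp$ has degree $2$, the local norm of $\pm u$ is $-1$ modulo $4$. For $225$, $392$ and $441$ this norm is exactly $-1$, and for $513$ it is given by the congruence in the table. For $-107$, the unit $u$ has global norm $-1$ and is $1$ modulo $4$ at the prime of degree $1$.

\smallskip
If $K$ has an admissible type, then $n=4$ and Lemma \ref{Adm}(ii) applies. Each of the two ramified primes contributes at least $3$ to the norm of the discriminant of $K/k$, and at least $4$ when $k=\Q(\sqrt{-7})$. So $\Delta_K\ge7^2\cdot16$ or $\Delta_K\ge8^2\cdot9=576$. This forces $\Delta_K=576$ and $k=\Q(\sqrt{-2})$. But that is not a subfield of $\Q(\sqrt2,\sqrt{-3})$.
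\end{proof}

\begin{prop}\label{List2}
If $K$ is listed, then $\cF/K$ is a $2$-extension.
\end{prop}

\begin{proof}
First let $n\ge3$. Since $4\sqrt{24}<19.6$, we have $[\cF:\Q]<380$. Also $[E:\Q]\ge12$, so $[\cF:E]<60$ and $\Gal(\cF/K)$ is solvable. Suppose it is not a $2$-group. Let $H/K$ be a subextension with group $W\rtimes P$ as in Lemma \ref{Group}, so that $[H:\Q]=nm|W|$. Then $m\le8$, because $3\cdot16\cdot9>380$. For $m\le4$, each inertia group over $2$ is a $2$-group or has odd order. We compare Lemma \ref{Disc} with \eqref{Odl}.

\smallskip
$\bullet$ Case $m=8$. Here $[H:\Q]\ge216$ and $\delta_H\le2^{15/8}\delta_K<18$, which is impossible.

$\bullet$ Case $m=4$. Here $[H:\Q]\ge60$ and $\delta_H\le2^{3/2}\delta_K<13.9$, which is impossible.

$\bullet$ Case $m=2$. Here $\delta_H\le2\delta_K<9.8$, so $2\ell n<24$ and $\ell=n=3$. Then $\delta_H>9.2$, so $\Delta_K$ is $-104$, $-107$, $-108$ or $-116$. If some prime had ramification index $3$ in $H/K$, we could take $x_\gp=2/3$ there and $x_\gp=1$ elsewhere, and get $\delta_H\le2^{8/9}\delta_K<9.1$. So $H$ is unramified at finite primes over its quadratic subextension, which lies in $E$. Thus $HE$ has degree $36$ and the same root discriminant as $E$.

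Each of the four fields has a prime $\gp$ of norm $2$. As $(\cO/\gp^2)^\times$ has order $2$, some non-trivial class of $S$ is a square modulo $\gp^2$. By \eqref{Cond}, the three quadratic extensions of $K$ in $E$ have conductors of norm at most $2^4$, $2^6$ and $2^6$. Hence $\delta_{HE}\le2^{16/12}\delta_K<12.4$, which is impossible.

$\bullet$ Case $m=1$. Now $H/K$ is cyclic of degree $\ell$. It ramifies at some $\gp\mid2$, and then $\ell$ divides $N\gp-1$. We have $\delta_H\le2^{1-1/\ell}\delta_K<9.8$, so $\ell n<24$ and $\ell\le7$. Then $\delta_H<8.9$, so $\ell n<18$. Since $\ell=5$ requires $n\ge4$, we get $\ell=3$. Then $\delta_H<7.8$, so $n\le4$. By class field theory, it is enough to show that the units generate the $3$-part of $\prod_{\gp\mid2}(\cO/\gp)^\times$.

For $n=3$, a prime of norm $4$ occurs only for $-59$, $-83$ and $-107$, and there the unit $u$ of Table \ref{T3} generates $\F_4^\times$. For $n=4$, we have $\delta_H>7.4$. A conductor of norm $4$ would give $\delta_H=2^{1/3}\delta_K<6.2$. So the conductor has norm $16$, the prime $2$ is unramified in $K$, and $|\Delta_K|>(7.4/2^{2/3})^4>470$. For $549$, $-475$, $-491$, $-507$ and $-563$, the group $\F_{16}^\times$ is generated by the unit $\theta+1$, $\theta$, $\theta-1$, $\theta-1$ and $\theta-1$, respectively. For $513$, the units $\omega$ and $\theta$ map to the generators $(\omega,\omega)$ and $(1,\omega)$ of $\F_4^\times\times\F_4^\times$.

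\smallskip
Finally, let $K=\Q(\sqrt{17})$. Then $4\delta_K<17.4$, so $[\cF:K]<72$ and $[\cF:E]<18$. The group is again solvable, and $m\le4$. The residue fields over $2$ are $\F_2$, so $m\ne1$. If $m=4$, then $[H:\Q]\ge40$ and $\delta_H\le2^{3/2}\delta_K<11.7$. If $m=2$, then $HE$ has degree $8\ell$, and $b_\gP=2$ at each of its primes over $2$, as this holds for $E$. So $\delta_{HE}\le2^{4/3}\delta_K<10.4$ if $\ell=3$, and $\delta_{HE}<11.7$ if $\ell\ge5$. All these bounds contradict \eqref{Odl}.
\end{proof}

For the two remaining fields, $\cF/K$ is not a $2$-extension. We apply Theorem \ref{Main} over an extension in which $2$ ramifies.

\begin{prop}\label{Last}
The fields $\Q(\sqrt{-11})$ and $\Q(\sqrt{-19})$ are Fontaine fields.
\end{prop}

\begin{proof}
Let $K$ be one of them, and let $K'$ be the Galois closure of the cubic field of discriminant $4\Delta_K$ in Table \ref{T2}. Then $K'/K$ is cyclic of degree $3$ and conductor $2$, so $K'\subset\cF$. There is one prime $\gP$ over $2$ in $K'$, with ramification index $3$ and residue field $\F_4$. Since $\delta_{K'}=2^{2/3}\delta_K<7$, the class number of $K'$ is one.

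We claim that $\cF/K'$ is a $2$-extension. As $4\delta_K<18.4$, its degree is less than $36$. If the claim fails, Lemma \ref{Group} gives $H/K'$ with $m\le4$. Apply Lemma \ref{Disc} to $H/K$, where $b_\gP=1$ or $a_\gP=3b_\gP$ at each prime over $2$. For $m=1,2,4$, respectively, we find
$$
[H:\Q]\ge18,\ 36,\ 120\qquad\text{and}\qquad\delta_H\le2\delta_K,\ \ 2^{4/3}\delta_K,\ \ 2^{5/3}\delta_K.
$$
These upper bounds are less than $8.8$, $11$ and $13.9$, contrary to \eqref{Odl}. So an abelian scheme over $\cO$ becomes prosaic over $K'$.

Let $\epsilon=\theta$ for the cubic field of discriminant $-44$, and $\epsilon=\theta+1$ for $-76$. Then $\epsilon$ is a unit and $\epsilon-1$ is a uniformizer at $\gP$. A generator $\tau$ of $\Gal(K'/K)$ acts on $\gP/\gP^2$ by a primitive cube root of unity. Hence $\epsilon$, $\tau\epsilon$ and $\epsilon\,\tau\epsilon$ are the non-trivial elements of $(1+\gP)/(1+\gP^2)$, and none is a square modulo $\gP^2$. The group $S$ of $K'$ has order $8$, so the field $E$ of $K'$ is thin at $\gP$, as in Proposition \ref{ListThin}. Since $K'$ has degree $6$, it has no admissible CM type. By Theorem \ref{Main}(i), it has no prosaic abelian scheme.
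\end{proof}

\begin{proof}[Proof of Theorem \ref{Small}]
A field containing $\sqrt6$ is not Fontaine, because of the curve in \S\ref{Intro}. Listed fields are Fontaine by Propositions \ref{ListThin} and \ref{List2} and Theorem \ref{Main}. So are their subfields, by base change. A cubic field in the tables with non-trivial narrow class group would lie in a sextic field of the same root discriminant, which is listed. This covers $\Q$ and all fields with $n\ge3$.

The quadratic fields of discriminant $17$, $-11$ and $-19$ have been treated. Apart from $\Q(\sqrt6)$, the others with $|\Delta_K|\le24$ lie in listed fields, as follows:
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
\Delta_K&-3,-4,12&\pm8&5,-15&-20&-7,21&-24&13&-23\\ \hline
\text{listed field}&144&256&225&400&441&576&-507&-12167\\ \hline
\end{array}
$$
Lastly, a field containing $\sqrt6$ has root discriminant at least $\sqrt{24}$.
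\end{proof}

\end{document}
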